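\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}

\title[A counterexample to localization of random surfaces]{A counterexample to the localization of random surfaces in dimension $d\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brascamp, Lieb and Lebowitz conjectured in 1975 that a random surface on $\Z^d$, $d\ge3$, with zero boundary values has bounded fluctuations for essentially every even potential. In this article, we show that this is false if the potential may take the value $+\infty$. For every $d\geq 3$ we construct an even nearest-neighbor potential with smooth, compactly supported Boltzmann weight, and domains that differ from a cube of size $L$ only in a boundary layer of width $w$. At low temperature the heights in the bulk are of order at least $\sqrt w$. Thus the variance can grow linearly in $L$, as it does in dimension one, and correlations do not decay. The main ingredient is an arrangement of zero boundary values that stores an arbitrarily large \emph{hidden height difference}.
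\end{abstract}

\maketitle

\section{Introduction}

This article is about the fluctuations of the Gibbs measures
\begin{equation}\label{e_gibbs}
 \mu_\Lambda(d\phi)=\frac1Z\exp\Big(-\beta\sum_{e\cap\Lambda\neq\emptyset}V(\nabla_e\phi)\Big)\prod_{x\in\Lambda}d\phi_x,
 \qquad \phi=0\ \text{ on }\Z^d\setminus\Lambda .
\end{equation}
Here $\Lambda\subset\Z^d$ is finite, the sum runs over nearest-neighbor edges, $\nabla_e\phi$ is the increment of $\phi$ along $e$, and the potential $V:\R\to(-\infty,\infty]$ is even. Let $G_\Lambda$ denote the inverse of the Dirichlet Laplacian on $\Lambda$. The Brascamp-Lieb inequality \cite{BL} has the following classical consequence \cite{BLL}.

\begin{theorem}[Brascamp, Lieb \& Lebowitz]\label{t_BLL}
Assume that $V''\geq\varrho>0$. Then for all finite $\Lambda$ and all $f:\Lambda\to\R$
\begin{equation}\label{e_BL}
 \var_{\mu_\Lambda}\Big(\sum_x f_x\phi_x\Big)\leq \frac1{\beta\varrho}\sum_{x,y}f_x\,G_\Lambda(x,y)\,f_y .
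\end{equation}
In particular, for $d\geq3$ the variance of $\phi_0$ is bounded uniformly in $\Lambda$.
\end{theorem}

The last property is called \emph{localization}. It was conjectured in \cite{BLL} that localization has nothing to do with convexity, and that it might hold for every even potential with
\begin{equation}\label{e_integrable}
 \int_\R e^{-\theta V(s)}\,ds<\infty\qquad\text{for all }\theta>0 .
\end{equation}
See \cite[Open Problem 1]{Vel} and the account in \cite{Sel}. Potentials taking the value $+\infty$, such as the hammock potential, have been part of this circle of questions since \cite{BLL} (cf.~\cite{MiP,MaP}).

The known results support the conjecture. Localization was proved for $V(s)=|s|$ in \cite{BFL} and for classes of degenerate convex potentials in \cite{MaP,Dar}. Sellke \cite{Sel} proved that the laws of $\phi_0$ are tight, uniformly over \emph{all} finite $\Lambda$, whenever $V'(s)\geq\min(\eta s,(1+\eta)/s)$ for $s>0$ and some $\eta>0$. Recently Buchholz, Cotar \& Schweiger \cite{BCS} obtained Brascamp-Lieb inequalities, covariance bounds and Gaussian scaling limits for a large class of non-convex potentials that increase on $[0,\infty)$. Non-convex potentials can have several gradient Gibbs measures \cite{BK}, but those examples are localized as well. For systems with a single-site potential, Menz \cite{Menz} showed under a positivity condition that the covariances of a non-convex measure are dominated by those of a ferromagnetic Gaussian measure. All of this suggests that some Gaussian comparison should survive for every reasonable $V$.

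We show that it does not (see Theorem~\ref{t_main} below). The counterexample has the following features:
\begin{itemize}
\item it exists in every dimension $d\geq3$ and at all sufficiently low temperatures,
\item the weight $e^{-\beta V}$ is even, smooth, compactly supported and positive at $0$,
\item the domains are cubes up to a boundary layer, whose width $w$ may diverge arbitrarily slowly,
\item the surface is displaced by $\sqrt w$ in the bulk, far away from this layer.
\end{itemize}
To our knowledge this is the first example of an even nearest-neighbor potential on $\Z^d$, $d\geq3$, satisfying \eqref{e_integrable}, for which the measures \eqref{e_gibbs} are not tight.

Two limitations should be stated clearly. Our potential is $+\infty$ between its wells, and the proof uses this. It also uses the freedom to choose the boundary layer. We do not settle the conjecture for potentials that are finite everywhere, or for exact cubes.

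\medskip

The counterexample and its proof are given in Section~\ref{s_main}. The potential is chosen such that the surface splits as $\phi=h+Bk+\chi$, where $h$ and $k$ are integer-valued. A boundary site only fixes the combination $h+Bk$. Hence each connected component of the boundary carries a hidden value of $k$. A stack of parallel plates acts like a battery and drives this value up to a large number $m$ on a thin wire cage surrounding the bulk. The field $h$ cannot pass through the meshes of the cage, whereas $k$ can. Inside the cage the two fields therefore no longer cancel.

In Section~\ref{s_applications} we draw the consequences. Section~\ref{s_localization} treats localization and decay of correlations, including integer-valued surfaces. Section~\ref{s_finite} explains what remains true for finite potentials. Three elementary tools are collected in Appendix~\ref{s_appendix}.

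\medskip

We close with a comment on the origin of the ideas. Recovering a height function from a constraint that excludes vortices is classical; see for example \cite{Aiz}. So are the Peierls argument and the reflection of excursions (cf.~\cite{CP}). The exponent $\frac12$ comes from a balance between bulk and interfacial energy of the kind known from twinning \cite{KM}. We have not seen the battery or the cage elsewhere.

\section{The counterexample and its proof}\label{s_main}

We fix $d\geq3$ and write $Q_L=[-L,L]^d\cap\Z^d$. Distances on $\Z^d$ are $\ell^1$-distances, and all boxes and segments are understood as sets of lattice sites.

Let $B\geq 8d$ be an odd integer and let $\eps=1/(3B)$. We define two cost functions by
\[
 p(\pm1)=0,\quad p(0)=3,\qquad q(0)=0,\quad q(\pm1)=q(\pm2)=2,\quad q(\pm3)=1 .
\]
For integers $|i|\leq1$, $|j|\leq 3$ and real $|z|<\eps$ we set
\begin{equation}\label{e_potential}
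 V(i+Bj+z)=p(i)+q(j)+\frac1{\eps^2-z^2},
\end{equation}
and we set $V=+\infty$ everywhere else. The potential is even, and $e^{-\beta V}$ consists of $21$ smooth bumps. In particular \eqref{e_integrable} holds. Because $V$ is finite near $0$, the measure $\mu_\Lambda$ is well defined for every finite $\Lambda$.

\begin{theorem}[Delocalization in all dimensions]\label{t_main}
Let $d\geq3$, let $B\geq B_0(d)$ be odd, let $\beta\geq\beta_0(d,B)$, and let $V$ be given by \eqref{e_potential}. Then there are $c>0$ and $w_0<\infty$ with the following property. For all integers $L$ and $w$ with $w_0\leq w\leq L/4$ there is a set $\Lambda$ with
\[
 Q_{L-w}\subset\Lambda\subset Q_L
\]
such that
\begin{equation}\label{e_main_height}
 \frac1{|Q_{L/2}|}\sum_{x\in Q_{L/2}}\mu_\Lambda\big(|\phi_x|\geq c\sqrt w\big)\geq\frac15
\end{equation}
and
\begin{equation}\label{e_main_cov}
 \frac1{|Q_{L/2}|^2}\sum_{x,x'\in Q_{L/2}}\cov_{\mu_\Lambda}(\phi_x,\phi_{x'})\geq c\,w .
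\end{equation}
\end{theorem}

\begin{remark}[Comparison with the Gaussian case]
For a uniformly convex potential, \eqref{e_BL} bounds the left hand side of \eqref{e_main_cov} by $CL^{2-d}$. For our potential it can be of order $L$.
\end{remark}

\begin{remark}[The boundary values]
The set $\Lambda$ is obtained from the cube by prescribing the value \emph{zero} at some more sites. For a Gaussian field this can only decrease variances.
\end{remark}

\subsection{Splitting of the surface}

We call $A=\Z^d\setminus\Lambda$ the set of \emph{pins}. A function $u=(h,k):\Z^d\to\Z^2$ is called \emph{admissible} if $|\nabla_eh|\leq1$ and $|\nabla_ek|\leq3$ for all edges $e$. The \emph{energy} of an edge is $p(\nabla_eh)+q(\nabla_ek)\in[0,5]$. Let $\nu$ be the probability measure on the admissible functions with
\[
 u=0\ \text{ outside }Q_L,\qquad h+Bk=0\ \text{ on }A,
\]
in which $u$ has the weight
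\begin{equation}\label{e_weight}
 \exp\Big(-\beta\sum_{e\cap\Lambda\neq\emptyset}\big(p(\nabla_eh)+q(\nabla_ek)\big)\Big).
\end{equation}

\begin{lemma}\label{l_split}
Let $\Lambda\subset Q_L$. Assume that any two pins are joined by a chain of pins with steps of length at most $3B$. Then $\mu_\Lambda$ is the law of $h+Bk+\chi$, where $(h,k)$ has the law $\nu$, the field $\chi$ is independent of $(h,k)$, and $\chi$ has the same law as $-\chi$.
\end{lemma}

\begin{proof}
Let $\phi$ have finite energy. On every oriented edge, including the edges between two pins, we can write uniquely $\nabla_e\phi=i_e+Bj_e+z_e$ with $|i_e|\leq1$, $|j_e|\leq3$ and $|z_e|<\eps$. Summing around a unit square gives
\[
 \sum i_e+B\sum j_e+\sum z_e=0 .
\]
Since $|\sum z_e|<1$ and $|\sum i_e|\leq4<B$, each of the three sums vanishes. Hence $i$, $j$ and $z$ are the gradients of functions $h$, $k$ and $\chi$ that vanish outside $Q_L$, and $\phi=h+Bk+\chi$.

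On $A$ the function $\chi=-h-Bk$ is integer-valued. It changes by less than $3B\eps=1$ along each step of a chain. Therefore $\chi=0$ and $h+Bk=0$ on $A$. Conversely, every triple with these constraints gives a configuration $\phi$, and different pairs $(h,k)$ give disjoint sets of configurations. By \eqref{e_potential} the density of $\phi$ is the product of \eqref{e_weight} and an even function of $\chi$.
\end{proof}

Let $a$ denote the restriction of $k$ to $A$. Because $h=-Ba$ on $A$ and $h$ is $1$-Lipschitz, we have
\begin{equation}\label{e_lipschitz_a}
 B\,|a(x)-a(x')|\leq|x-x'|\qquad\text{for all }x,x'\in A .
\end{equation}
In particular, $a$ is constant on each connected component of $A$. Conditionally on $a$, the fields $h$ and $k$ are independent.

\subsection{The domain}\label{s_domain}

The domain depends on an even integer $m$ and an integer $M$. We will take $M=Km$, and $m$ will be the largest even integer below $\delta\sqrt w$. The constants are chosen in this order: $B$ large, $\beta$ large, $K$ large, $\delta$ small, $w_0$ large. We set
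\[
 T=2(B+1)m,\qquad n=2mM,\qquad r=\lfloor B/(4d)\rfloor\,m .
\]
Let $(D_j)$ be the sequence of period $2m$ determined by
\[
 D_j=D_{2m+1-j}=\begin{cases}3B,& j\text{ odd},\\ B,& j\text{ even},\end{cases}\qquad 1\leq j\leq m .
\]
We define levels $t_0<\dots<t_n$ by $t_n=L-2T$ and $t_j-t_{j-1}=D_j+2$. Then $t_0=L-2T(M+1)$. Writing $x=(x_1,y)$ with $y=(x_2,\dots,x_d)$, we introduce the boxes
\begin{align*}
 P&=[-L+4T,L-4T]^{d-1},\\
 U&=[-L+2T,\,t_0-2T]\times[-L+2T,L-2T]^{d-1}.
\end{align*}
By $\partial U$ we denote the union of the faces of $U$. The set $A$ consists of the complement of $Q_L$ and of the following pieces.

\begin{itemize}
\item \emph{Plates.} For $0\leq j\leq n$, plate $j$ consists of $\{t_j\}\times P$ and of the \emph{bumps}. These are the sites of $\{t_j\pm1\}\times P$ with $x_1+\dots+x_d\equiv j \pmod 2$.
\item \emph{Hooks.} For $0\leq j\leq n$, hook $j$ starts at the site $t_je_1+(-1)^j(L-4T)e_3$ of plate $j$. It makes $3B$ steps in the direction $(-1)^je_3$ and then $5$ steps in the direction $e_1$.
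\item \emph{The cage.} Call a value of the $i$-th coordinate special if it is a multiple of $r$ or an endpoint of the $i$-th side of $U$. The cage consists of the sites of $\partial U$ with at most one coordinate that is not special.
\item \emph{Wires.} The main wire is the segment
\[
 \{x_1e_1+(L-2T)e_2:\ -L+2T\leq x_1\leq t_n\}.
\]
If $j\equiv m\pmod{2m}$, plate $j$ is joined to the main wire by a segment of the half-line $t_je_1+\R_+e_2$. If $j\equiv0\pmod{2m}$, plate $j$ is joined to the complement of $Q_L$ by a segment of the half-line $t_je_1-\R_+e_2$.
\end{itemize}

The cage is a connected grid of segments. It meets the main wire, and every site of $\partial U$ is within distance $dr$ of it. There are no pins in $U\setminus\partial U$. For small $\delta$ we have $2T(M+2)<w$, and hence
\[
 Q_{L/2}\subset Q_{L-w}\subset U\setminus\partial U\subset\Lambda .
\]

Because $D_j$ is odd, the bumps of the plates $j-1$ and $j$ face each other. So these plates have distance $D_j\leq3B$, and Lemma~\ref{l_split} applies. The hooks $j-1$ and $j+1$ have distance $D_j+D_{j+1}-1$. Let $a_j$ be the value of $a$ on plate $j$, and let $\Delta_j=a_j-a_{j-1}$. Then \eqref{e_lipschitz_a} yields
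\begin{equation}\label{e_constraints}
 B|\Delta_j|\leq D_j\qquad\text{and}\qquad B|\Delta_j+\Delta_{j+1}|<D_j+D_{j+1}.
\end{equation}
Let $\alpha$ be the value of $a$ on the cage. The wires enforce
\begin{equation}\label{e_wires}
 a_j=0\ \text{ for }j\equiv0,\qquad a_j=\alpha\ \text{ for }j\equiv m\pmod{2m}.
\end{equation}

The proof of Theorem~\ref{t_main} rests on two statements. The first says that the plates charge the cage.

\begin{proposition}[The battery]\label{p_battery}
We have $\nu(|\alpha|\neq m)\leq\exp(-L^{d-1})$.
\end{proposition}

The second says that the cage confines $h$ but not $k$.

\begin{proposition}[The cage]\label{p_cage}
Let $\nu_a=\nu(\,\cdot\,|\,a)$, where $a$ has positive probability and $\alpha=m$. Then for every $x\in Q_{L/2}$
\begin{equation}\label{e_cage_h}
 \nu_a\Big(h_x\leq-\frac34Bm\Big)\geq\frac12\qquad\text{and}\qquad\int h_x\,d\nu_a\leq-\frac34Bm .
\end{equation}
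Moreover,
\begin{equation}\label{e_cage_k}
 \frac1{|Q_{L/2}|}\sum_{x\in Q_{L/2}}\int|k_x|\,d\nu_a\leq\frac m{100}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t_main}]
We use the representation of Lemma~\ref{l_split} and condition on a value of $a$ with $\alpha=m$. Then $h$, $k$ and $\chi$ are independent. The three events
\[
 h_x\leq-\tfrac34Bm,\qquad |k_x|\leq\tfrac14m,\qquad\chi_x\leq0
\]
together imply $\phi_x\leq-Bm/2$. The first and the third have probability at least $\frac12$. By \eqref{e_cage_k}, the second has probability at least $\frac{24}{25}$ on average over $x\in Q_{L/2}$. So $|\phi_x|\geq Bm/2$ has average probability at least $\frac6{25}$. The case $\alpha=-m$ is symmetric. Since $m\geq\delta\sqrt w/2$, Proposition~\ref{p_battery} gives \eqref{e_main_height}.

Let $\bar\phi$ be the average of $\phi$ over $Q_{L/2}$. It has mean zero by symmetry, so the left hand side of \eqref{e_main_cov} is $\int\bar\phi^2d\mu_\Lambda$. If $|\alpha|=m$, then by \eqref{e_cage_h} and \eqref{e_cage_k} the conditional mean of $\bar\phi$ given $a$ has modulus at least $Bm/2$. Jensen's inequality and Proposition~\ref{p_battery} give \eqref{e_main_cov}.
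\end{proof}

\subsection{The battery}\label{s_battery}

In this subsection $C$ denotes constants that depend on $d$, $B$ and $\beta$, but not on $K$, $\delta$, $w$ or $L$.

We call the $j$-th gap \emph{good} if $B|\Delta_j|=D_j$, and \emph{bad} otherwise. By \eqref{e_constraints}, the increments of two consecutive good gaps have opposite signs. Suppose that, for some $0\leq i<M$, all the gaps $2mi+1,\dots,2mi+m$ are good. Their increments are then $3,-1,3,-1,\dots$ up to a common sign, and \eqref{e_wires} gives $|\alpha|=m$. We conclude:
\begin{equation}\label{e_many_bad}
 \text{if }|\alpha|\neq m,\text{ then at least $M$ gaps are bad.}
\end{equation}

We first check that all gaps can be good at the same time. Define $a^*$ on $A$ by $a^*=0$ outside $Q_L$, by $\alpha=m$, and by
\[
 \Delta_j^*=(-1)^{j-1}D_j/B .
\]
This is consistent with \eqref{e_wires}, and $0\leq a^*\leq m+1$.

\begin{lemma}\label{l_reference}
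There is an admissible function $u^*$ that equals $(-Ba^*,a^*)$ on $A$ and vanishes at all sites with distance at least $T$ from $A\cap Q_L$.
\end{lemma}

\begin{proof}
We verify \eqref{e_lipschitz_a} for $a^*$. Since $B(m+1)\leq T$, only pins with distance less than $T$ have to be compared. A pin within distance $T$ of the complement of $Q_L$ has the value $0$. A pin within distance $T$ of the cage or of the main wire has the value $m$.

It remains to compare two of the sets $A_j$, where $A_j$ consists of plate $j$, hook $j$, and the segment attached to plate $j$ if there is one. The set $A_j$ lies between the levels $t_j-1$ and $t_j+5$. Only the last part of the hook rises above the level $t_j+1$, and this part has distance at least $3B$ from $A_{j+1}$. Therefore
\[
 \dist(A_j,A_{j+1})\geq D_{j+1}=B|\Delta^*_{j+1}| .
\]
For $l\geq j+2$ the first coordinate gives $\dist(A_j,A_l)\geq D_{j+1}+\dots+D_l-2$. On the other hand, $B|a^*_l-a^*_j|\leq D_{j+1}+\dots+D_l-2B$, because both signs occur among the increments.

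So $(-Ba^*,a^*)$ has an admissible extension by Lemma~\ref{l_lipschitz}. We truncate both components by $(T-\dist(\cdot,A\cap Q_L))_+$, which does not change the values on $A$.
\end{proof}

Next we study a single gap. Let $S_j=[t_{j-1},t_j]\times P$. Consider the admissible functions on $S_j$ that equal $(0,0)$ on plate $j-1$ and $(-B\Delta,\Delta)$ on plate $j$. Let $Y_j(\Delta)$ be their total weight, where we count only the edges inside $S_j$ that meet $\Lambda$. By symmetry, $Y_j(\Delta)=Y_j(-\Delta)$.

\begin{lemma}\label{l_gap}
If $\beta\geq2(3B+1)\log21$ and $B|\Delta|<D_j$, then
\[
 Y_j(\Delta)\leq e^{-\beta|P|/2}\,Y_j(\Delta_j^*).
\]
\end{lemma}

\begin{proof}
Let $\kappa=q(D_j/B)$, so that $\kappa=1$ if $D_j=3B$ and $\kappa=2$ if $D_j=B$. The box $S_j$ consists of $|P|$ columns in the direction $e_1$. A column contains either a bump of both plates or no bump at all, and neighboring columns are of different type.

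We start with a lower bound on $Y_j(D_j/B)$. Write $s=x_1-t_{j-1}-1$. On $S_j\cap\Lambda$ we set $h=-s$ in the columns with bumps and $h=-s-1$ in the other columns. Then $|\nabla_eh|=1$ on all edges that are counted. We set $k=0$ for $s\leq1$ and $k=D_j/B$ for $s\geq2$. The energy of this function is $\kappa|P|$. Hence
\[
 Y_j(\Delta_j^*)\geq e^{-\beta\kappa|P|}.
\]

Now let $B|\Delta|<D_j$. In each column the path between the two plates has the odd length $D_j$ or $D_j+2$. If $\Delta$ is even, then $h$ changes by an even number along this path. So one of its increments is zero, which costs $3\geq\kappa+1$. If $\Delta$ is odd, then $D_j=3B$ and $|\Delta|=1$. So one increment of $k$ is not a multiple of $3$, which costs $2=\kappa+1$.

Every column contains at most $3B+1$ sites of $\Lambda$, and there are $21$ possible increments of $u$ along an edge. Therefore
\[
 Y_j(\Delta)\leq21^{(3B+1)|P|}\,e^{-\beta(\kappa+1)|P|},
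\]
and the claim follows.
\end{proof}

We now show that the gaps are independent up to a small error. It is important that the error does not contain a term of order $L^{d-1}$ per gap, nor the volume of the bulk. Let $Z(a)$ be the total weight \eqref{e_weight} of the admissible functions that equal $(-Ba,a)$ on $A$. For a box $R$, let $Z_R$ be the total weight of the admissible functions that vanish outside $R$, counting all edges that meet $R$.

Let $R^-\subset U$ be a box with an odd number of sites in each direction, each of whose faces has distance $T+1$ or $T+2$ from the corresponding face of $U$. We abbreviate
\[
 \mathcal E=mL^{d-1}+m^2ML^{d-2}.
\]

\begin{lemma}\label{l_factorization}
For every $a$,
\begin{equation}\label{e_upper}
 Z(a)\leq e^{C\mathcal E}\,Z_{R^-}\prod_{j=1}^nY_j(\Delta_j).
\end{equation}
Moreover,
\begin{equation}\label{e_lower}
 Z(a^*)\geq e^{-C\mathcal E}\,Z_{R^-}\prod_{j=1}^nY_j(\Delta_j^*).
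\end{equation}
\end{lemma}

\begin{proof}
We start with \eqref{e_upper}. Let $R=\{x\in Q_L:x_1\leq t_0-2\}$, and let $\Lambda'$ consist of the sites of $\Lambda$ that lie neither in $R$ nor in one of the boxes $S_j$. Then $|\Lambda'|\leq C\mathcal E$. From each site of $\Lambda'$ the half-line in the direction $e_1$ stays in $\Lambda'$ until it hits a pin. So there are at most $21^{|\Lambda'|}$ possibilities for $u$ on $\Lambda'$. We fix one that occurs.

We drop the weights and the constraints of all edges that neither meet $R$ nor lie inside some $S_j$. The sum over $u$ on $S_j$ is then at most $Y_j(\Delta_j)$. In $R$ we also drop the constraint that $u$ is prescribed on the pins. For this we have to count the edges between two pins that meet $R$, which costs a factor $e^{CL^{d-1}}$.

What is left is a partition function in $R$ with fixed boundary values. These values are bounded by $12T$, because each outer boundary site of $R$ belongs or is adjacent to plate $0$, or lies within distance $4T$ of the complement of $Q_L$. They are the values of an admissible function on $\Z^d$. Truncating this function, we extend them to an admissible function that vanishes outside a box $R^+\supset R$. We can choose $R^+$ with odd side lengths, exceeding those of $R$ by at most $CT$. Hence the partition function in $R$ is at most $e^{CTL^{d-1}}Z_{R^+}$. Finally, Lemma~\ref{l_transfer} gives $Z_{R^+}\leq e^{CTL^{d-1}}Z_{R^-}$. This proves \eqref{e_upper}.

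We turn to \eqref{e_lower}. Let $\Gamma_j$ be the union of the faces of $S_j$ that are parallel to $e_1$. Let $u^-$ and $u^+$ be, componentwise, the smallest and the largest admissible extension of $u^*|_{\Gamma_j}$. Take a function $u$ contributing to $Y_j(\Delta^*_j)$, and add a constant so that it agrees with $u^*$ on both plates. We replace it by
\[
 u'=\med(u^-,u,u^+),
\]
where the median is taken componentwise.

The function $u'$ is admissible on $S_j$ and equals $u^*$ on $\Gamma_j$. It also equals $u^*$ on both plates, since $u^-\leq u^*\leq u^+$. Every site of $S_j$ is within distance $3B+2$ of plate $j-1$. Hence $|u(x)-u^*(x')|\leq C$ for all $x,x'\in S_j$. By the formulas of Lemma~\ref{l_lipschitz}, this implies $u'=u$ at all sites with distance more than $C$ from $\Gamma_j$. So the map $u\mapsto u'$ changes the energy by at most $CL^{d-2}$, and it is at most $e^{CL^{d-2}}$-to-one.

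We now use such a function $u'$ in each $S_j$, an arbitrary function contributing to $Z_{R^-}$ in $R^-$, and $u^*$ everywhere else. The result is admissible, because $u^*$ vanishes on the outer boundary of $R^-$. The edges not yet accounted for number at most $C\mathcal E$, and each has energy at most $5$. Since $nL^{d-2}\leq2\mathcal E$, we obtain \eqref{e_lower}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_battery}]
By \eqref{e_constraints} there are at most $7^n\leq e^{C\mathcal E}$ possible functions $a$. A good gap satisfies $Y_j(\Delta_j)=Y_j(\Delta_j^*)$. Also $|P|\geq L^{d-1}$ for large $w_0$. Combining \eqref{e_many_bad} with Lemmas~\ref{l_gap} and~\ref{l_factorization} yields
\[
 \nu(|\alpha|\neq m)\leq\sum_{a:\,|\alpha|\neq m}\frac{Z(a)}{Z(a^*)}\leq\exp\Big(C\mathcal E-\frac\beta2ML^{d-1}\Big).
\]
Because $M=Km$ and $m^2\leq\delta^2L$, we have $\mathcal E\leq(K^{-1}+\delta^2)ML^{d-1}$. So $C\mathcal E\leq ML^{d-1}$ if $K$ is large and $\delta$ is small. As $\beta\geq4$, the proof is complete.
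\end{proof}

\subsection{The cage}\label{s_cage}

In this subsection $C$ denotes constants that depend only on $d$.

\begin{proof}[Proof of \eqref{e_cage_h}]
On the cage we have $h=-Bm$. Since $h$ is $1$-Lipschitz,
\[
 h\leq\lambda:=-Bm+dr\leq-\tfrac34Bm\qquad\text{on }\partial U .
\]
Suppose that $h_x=\lambda+s$ with $s>0$. Let $W$ be the connected component of $x$ in $\{h>\lambda\}$. It is contained in $U\setminus\partial U$, so it contains no pins. On its outer boundary we have $h=\lambda$. Replacing $h$ by $2\lambda-h$ on $W$ therefore preserves $|\nabla_eh|$ on every edge, and hence the weight.

This map is injective, because afterwards $W$ is the component of $x$ in $\{h<\lambda\}$. It follows that
\[
 \nu_a(h_x=\lambda+s)\leq\nu_a(h_x=\lambda-s)\qquad\text{for all }s>0,
\]
which implies both parts of \eqref{e_cage_h}.
\end{proof}

\begin{proof}[Proof of \eqref{e_cage_k}]
We condition further on the values of $k$ in the half-space $\{x_1\geq t_0\}$. The remaining free sites form the set $\Lambda^-=\Lambda\cap\{x_1<t_0\}$. Its complement $A^+$ is connected. We denote the conditional probability and expectation by $\mathbb P$ and $\mathbb E$. The energy of $k$ is now the sum of $q(\nabla_ek)$ over the edges that meet $\Lambda^-$.

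\smallskip
\emph{Step 1: a competitor with small support.}
Let $\Gamma$ consist of the cage and of the part of the main wire in $\{x_1\leq t_0\}$. Let
\[
 O=\{(t_0,y)\in Q_L:\ y\notin P\}
\]
be the opening around plate $0$. We have $k=m$ on $\Gamma$ and $|k|\leq12T$ on $O$. At all other sites of $A^+\cap\{x_1\leq t_0\}$ we have $k=0$. Define
\[
 F=\max\big\{(m-\dist(\cdot,\Gamma))_+,\ (12T-\dist(\cdot,O))_+\big\},\qquad N=\{F>0\}.
\]
The set $\Gamma$ is a union of at most $C(L/r)^{d-2}$ segments. Therefore
\begin{equation}\label{e_size_N}
 |N|\leq C\Big(\frac mr\Big)^{d-2}mL^{d-1}+CT^2L^{d-2}\leq\frac CB\,mL^{d-1}.
\end{equation}
The last step uses $d\geq3$ and $m/r\leq8d/B$, as well as $T^2\leq mL/B$, which holds for large $w_0$.

Fix any configuration that is compatible with the conditioning, and let $k^*$ be its truncation by $F$. Then $k^*$ is $3$-Lipschitz, it vanishes outside $N$, and it has the prescribed values on $A^+\cap\{x_1\leq t_0\}$. The values of $k$ in $\{x_1>t_0\}$ do not influence its law on $\Lambda^-$. We replace them by those of $k^*$. From now on $k$ is a finitely supported $3$-Lipschitz function with $k=k^*$ on $A^+$.

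\smallskip
\emph{Step 2: contours.}
Call two edges adjacent if they belong to a common unit square. A \emph{contour} $\gamma$ is a connected component of $\{e:\nabla_ek\neq0\}$, together with the values of $\nabla k$ on it. The restriction of $\nabla k$ to $\gamma$ sums to zero around every unit square. Hence it is the gradient of a finitely supported function $k_\gamma$, and $k=\sum_\gamma k_\gamma$.

Call a contour \emph{attached} if one of its edges meets $N$. Let $k'$ be the sum of $k_\gamma$ over the attached contours, let $\ell$ be their total number of edges, and let $k''=k-k'$.

A contour $\gamma$ that is not attached has no edge inside $A^+$, because $k$ vanishes on $A^+\setminus N$. So $k_\gamma$ is constant on the infinite connected set $A^+\cup N$, and thus it vanishes there. In particular, $k''=0$ on $A^+\cup N$.

\smallskip
\emph{Step 3: the attached contours.}
The gradients of $k^*$ and $k''$ have disjoint supports. So $k^*+k''$ is again an allowed configuration. For given $k'$ the map $k\mapsto k^*+k''$ is injective.

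At most $2d|N|$ edges meet $N$. Hence the energy of $k^*$ is at most $4d|N|$, and the energy of $k'$ is at least $\ell-2d|N|$. Consequently, each possible value of $k'$ has probability at most $\exp(\beta(6d|N|-\ell))$. Lemma~\ref{l_counting} gives
\[
 \mathbb P(\ell=s)\leq2^{2d|N|}\,C^s\,e^{\beta(6d|N|-s)} .
\]
If $\beta$ is large in terms of $d$, the right hand side is at most $e^{-\beta s/4}$ for all $s\geq28d|N|$. Thus $\mathbb E\,\ell\leq C|N|$.

On each line through $Q_{L/2}$ in the direction $e_2$, the function $k'$ vanishes outside $Q_L$. Summing the gradient along these lines and using \eqref{e_size_N}, we get
\begin{equation}\label{e_attached}
 \sum_{x\in Q_{L/2}}\mathbb E|k'_x|\leq3(2L+1)\,\mathbb E\,\ell\leq\frac CB\,mL^d .
\end{equation}

\smallskip
\emph{Step 4: the other contours.}
If $\gamma$ is not attached, then subtracting $k_\gamma$ gives an allowed configuration and lowers the energy by at least $|\gamma|$. So a given such contour occurs with probability at most $e^{-\beta|\gamma|}$.

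If $k_\gamma(x)\neq0$, then $\gamma$ has edges on both half-lines $x\pm\R_+e_1$. As $\gamma$ is connected, it contains an edge of $x+\R_+e_1$ within distance $C|\gamma|$ of $x$. Moreover, $|k_\gamma(x)|\leq3|\gamma|$. By Lemma~\ref{l_counting}, for large $\beta$,
\begin{equation}\label{e_free}
 \mathbb E|k''_x|\leq\sum_{s\geq1}3s\cdot Cs\cdot C^se^{-\beta s}\leq1 .
\end{equation}

By \eqref{e_attached} and \eqref{e_free}, the left hand side of \eqref{e_cage_k} is at most $Cm/B+1$. This is at most $m/100$ if $B\geq B_0(d)$ and $m\geq200$.
\end{proof}

This proves Proposition~\ref{p_cage} and completes the proof of Theorem~\ref{t_main}.

\section{Application of the counterexample: Limits of Gaussian comparison}\label{s_applications}

We consider two kinds of consequences of Theorem~\ref{t_main}:
\begin{itemize}
\item those for the potential \eqref{e_potential} itself (see Section~\ref{s_localization}),
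\item and those for smooth potentials that are finite everywhere (see Section~\ref{s_finite}).
\end{itemize}
Throughout, $B$ and $\beta$ are as in Theorem~\ref{t_main}.

\subsection{Localization and decay of correlations}\label{s_localization}

Recall that finite sets $\Lambda_i\uparrow\Z^d$ form a \emph{van Hove sequence} if the fraction of sites of $\Lambda_i$ that are adjacent to its complement tends to zero.

\begin{corollary}\label{c_van_Hove}
Let $d\geq3$ and let $V$ be given by \eqref{e_potential}.
\begin{enumerate}
\item There is a van Hove sequence $\Lambda_i\uparrow\Z^d$ such that no subsequence of the laws of $\phi_0$ under $\mu_{\Lambda_i}$ is tight.
\item For every large $L$ there is a set $\Lambda$ with $Q_{L/5}\subset\Lambda\subset Q_{2L}$ and $\var_{\mu_\Lambda}(\phi_0)\geq cL$.
\item There is no function $g$ on $\Z^d$ with $g(x)\to0$ as $|x|\to\infty$ such that $\cov_{\mu_\Lambda}(\phi_x,\phi_{x'})\leq g(x-x')$ for all $\Lambda$, $x$ and $x'$. Also, \eqref{e_BL} does not hold with any constant in place of $1/(\beta\varrho)$.
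\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{e_main_height} there is a site $x\in Q_{L/2}$ with $\mu_\Lambda(|\phi_x|\geq c\sqrt w)\geq\frac15$. We translate this site to the origin. The translated domain contains $Q_{L/2-w}$ and is contained in $Q_{2L}$.

For (1) we let $L\to\infty$ along a rapidly increasing sequence, with $w\to\infty$ and $w/L\to0$. For (2) we take $w=\lfloor L/4\rfloor$ and recall that $\phi_0$ has mean zero. For (3) we observe that each of the two bounds would force the left hand side of \eqref{e_main_cov} to tend to zero as $L\to\infty$.
\end{proof}

So the monotonicity assumption in \cite{Sel} cannot be replaced by a lower bound on the growth of $V$, however strong, as long as the value $+\infty$ is admitted. The same phenomenon occurs for integer-valued surfaces with bounded increments.

\begin{corollary}\label{c_integer}
Consider \eqref{e_gibbs} with counting measure on $\Z$ in place of Lebesgue measure. Let $V(i+Bj)=p(i)+q(j)$ for $|i|\leq1$ and $|j|\leq3$, and let $V=+\infty$ otherwise. Then the conclusions of Theorem~\ref{t_main} and Corollary~\ref{c_van_Hove} hold.
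\end{corollary}

\begin{proof}
Lemma~\ref{l_split} holds with $\chi=0$. The rest of the proof is unchanged.
\end{proof}

\subsection{Finite potentials}\label{s_finite}

If the gaps between the wells are filled by barriers of finite height, then $h$ and $k$ are no longer well defined, and our argument covers only a bounded range of scales. This still rules out any variance bound that is independent of the height of the barriers. For $b\geq0$ define $V_b$ by
\[
 e^{-V_b(s)}=e^{-\beta V(s)}+e^{-b-s^2},
\]
with $V$ as in \eqref{e_potential}. The potential $V_b$ is even, smooth and finite, and $V_b(s)-s^2$ is constant outside a compact set. Uniformly in $b$, we have $V_b(s)\geq s^2-C$ on $\R$ and $V_b\leq C$ on $[-\eps/2,\eps/2]$. Let $\mu^b_\Lambda$ be the measure \eqref{e_gibbs} with $V_b$ in place of $\beta V$.

\begin{proposition}\label{p_finite}
For $d\geq3$ and all large $b$,
\[
 \sup_\Lambda\ \var_{\mu_\Lambda^b}(\phi_0)\geq c\,b^{1/d}.
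\]
\end{proposition}

\begin{proof}
Let $\Lambda\subset Q_{2L}$ be the set given by the proof of Corollary~\ref{c_van_Hove}(2), so that $\mu_\Lambda(|\phi_0|\geq c\sqrt L)\geq\frac15$. Let $Z$ and $Z_b$ be the normalization constants of $\mu_\Lambda$ and $\mu_\Lambda^b$.

Restricting the integral to $|\phi_x|\leq\eps/4$ gives $Z\geq e^{-CL^d}$. Expanding the product over the edges and using $e^{-\beta V(s)}\leq Ce^{-s^2}$ gives $Z_b-Z\leq e^{-b+CL^d}$. Hence $Z_b\leq2Z$ if $L=\lfloor c'b^{1/d}\rfloor$ with a small constant $c'$. Since $e^{-V_b}\geq e^{-\beta V}$, it follows that $\mu^b_\Lambda\geq\frac12\mu_\Lambda$, which proves the claim.
\end{proof}

Whether the supremum in Proposition~\ref{p_finite} is finite for each fixed $b$ is not decided here.

\appendix
\section{Lipschitz extensions, transfer matrices and contours}\label{s_appendix}

This appendix contains the three elementary facts used in Section~\ref{s_main}. The first is the extension theorem of McShane and Whitney.

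\begin{lemma}\label{l_lipschitz}
Let $l$ be a positive integer. Maxima, minima and medians of $l$-Lipschitz functions are $l$-Lipschitz. If $f:\Gamma\to\Z$ is bounded and $l$-Lipschitz on a nonempty set $\Gamma\subset\Z^d$, then
\[
 f^-(x)=\max_{z\in\Gamma}\big(f(z)-l|x-z|\big),\qquad f^+(x)=\min_{z\in\Gamma}\big(f(z)+l|x-z|\big)
\]
are the smallest and the largest $l$-Lipschitz extension of $f$ to $\Z^d$.
\end{lemma}

In particular, if $f$ is $l$-Lipschitz and $F\geq0$ is integer-valued and $1$-Lipschitz, then the \emph{truncation} $\med(-F,f,F)$ is $l$-Lipschitz. It agrees with $f$ wherever $|f|\leq F$, and it vanishes wherever $F$ does.

The second fact compares the partition functions $Z_R$ of Section~\ref{s_battery} for boxes of different sizes.

\begin{lemma}\label{l_transfer}
Let the box $R$ consist of $2s+1\geq3$ layers orthogonal to some coordinate direction, each containing $\sigma$ sites. Let $R'$ be obtained by removing the two outer layers. Then $Z_R\leq21^{2\sigma}Z_{R'}$.
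\end{lemma}

\begin{proof}
For a configuration $\xi$ on one layer, let $J(\xi)\leq1$ be the weight of the edges within this layer, including those leading to the boundary. Let $I(\xi,\xi')\leq1$ be the weight of the edges between two consecutive layers. Both weights are zero if a constraint is violated. The matrix
\[
 \mathcal T(\xi,\xi')=J(\xi)^{1/2}\,I(\xi,\xi')\,J(\xi')^{1/2}
\]
is symmetric and nonnegative, and its row sums are at most $21^\sigma$. So its operator norm is at most $21^\sigma$. With $v(\xi)=J(\xi)^{1/2}I(0,\xi)$ we have $Z_R=|\mathcal T^sv|^2$ and $Z_{R'}=|\mathcal T^{s-1}v|^2$, where $|\cdot|$ is the Euclidean norm.
\end{proof}

The last fact is the usual counting estimate for contours.

\begin{lemma}\label{l_counting}
There is $C=C(d)$ with the following property. Let $E$ be a finite set of edges. Consider the sets of $s$ edges, labelled by $\pm1,\pm2,\pm3$, each of whose connected components contains an edge of $E$. There are at most $2^{|E|}C^s$ of them.
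\end{lemma}

\begin{proof}
The adjacency graph of the edges has bounded degree. So there are at most $C_1^s$ labelled connected sets of size $s$ containing a given edge, where $C_1=C_1(d)$. Give a set of size $s$ the weight $(2C_1)^{-s}$. The connected sets through a given edge then have total weight at most $1$. Hence all the sets under consideration have total weight at most $2^{|E|}$.
\end{proof}

\end{document}
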